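\documentclass[11pt]{amsproc}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{La}[Thm]{Lemma}
\newtheorem{Hyp}[Thm]{Hypothesis}
\newtheorem{Prob}[Thm]{Problem}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fixP}{\operatorname{fix}_{\mathcal P}}
\newcommand{\fixL}{\operatorname{fix}_{\mathcal L}}
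\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title{Simple groups, fixed lines, and line-primitive linear spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Delandtsheer and Doyen conjectured in 1988 that an automorphism group of a finite linear space that is primitive on lines is also primitive on points. We prove this for all sufficiently large linear spaces, and in fact classify the line-primitive examples: with finitely many exceptions, they are Desarguesian projective spaces, Hermitian unitals, Ree unitals, or projective planes with a prime number of points. The proof compares geometric bounds for the number of lines fixed by an automorphism with the sizes of conjugacy classes in simple groups of Lie type. It gives no explicit bound on the size of an exception.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

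A linear space is a point--line geometry in which every two points lie on exactly one line. The finite linear spaces with a flag-transitive automorphism group are known, apart from those with a one-dimensional affine group \cite{BDDKLS,Saxl}. Much less is understood when the hypothesis concerns only the action on lines, because a line may then be a union of many orbits of its stabiliser, and the geometry can no longer be read off from the group. Block~\cite{Block} showed that transitivity on lines implies transitivity on points. In 1988, Delandtsheer and Doyen conjectured that, likewise, \emph{primitivity on lines implies primitivity on points} (see \cite{Del}).

We show that this conjecture has at most finitely many counterexamples, as a consequence of the following classification.

\begin{Thm}\label{main}
There is a constant $v_0$ with the following property. If $\cS$ is a non-trivial finite linear space with more than $v_0$ points, and $G$ is an automorphism group of $\cS$ that is primitive on lines, then $\cS$ and the socle of $G$ appear in Table~\ref{tab}.
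\end{Thm}

\begin{table}[ht]
\begin{small}
\begin{center}
\begin{tabular}{llll}
\toprule
$\cS$ & Number of points & Line size & Socle of $G$\\
\midrule
$\mathrm{PG}(d,q)$, $d\ge2$ & $(q^{d+1}-1)/(q-1)$ & $q+1$ & $\PSL_{d+1}(q)$\\
Hermitian unital & $q^3+1$ & $q+1$ & $\mathrm{PSU}_3(q)$\\
Ree unital & $q^3+1$ & $q+1$ & ${}^2\mathrm{G}_2(q)$\\
projective plane & $n^2+n+1$, a prime & $n+1$ & cyclic and regular\\
\bottomrule
\end{tabular}
\end{center}
\end{small}
\caption{The line-primitive linear spaces of Theorem~\ref{main}.}\label{tab}
\end{table}

\begin{Cor}\label{DD}
Every line-primitive automorphism group of a finite linear space with more than $v_0$ points is point-primitive.
\end{Cor}

We stress that no value of $v_0$ is obtained, so the conjecture remains open for a finite but unspecified set of linear spaces. The proof uses the Classification of Finite Simple Groups.

Our terminology is as follows. A \emph{linear space} $\cS=(\mathcal P,\mathcal L)$ consists of a set of $v$ points and a set of $b\ge2$ subsets, called lines, such that each line has at least two points and every two points lie on a unique line. We call $\cS$ \emph{non-trivial} if all lines have the same size $k\ge3$. Every point then lies on $r=(v-1)/(k-1)$ lines. A \emph{flag} is an incident point--line pair. We write $\fixP(g)$ and $\fixL(g)$ for the numbers of points and lines fixed by an automorphism $g$.

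The conjecture was already known in several situations. It holds for flag-transitive groups by Higman and McLaughlin~\cite{HM}, and for projective planes by Kantor~\cite{Kantor}. Delandtsheer~\cite{Del} reduced it to almost simple groups, and proved it when $k$ or the rank on lines is small. Li and Liu~\cite{LiLiu} proved it for $k/\gcd(k,v)\le10$. There is also a programme that treats line-transitive groups one socle at a time. It covers alternating groups \cite{CNP}, sporadic groups \cite{CSp}, classical groups of large dimension \cite{CGZ}, and some families of small rank such as $\PSL_3(q)$ \cite{Gill}. As far as we know, earlier work leaves open infinitely many socles in most families of bounded Lie rank. We deal with all of these families, with no restriction on $k$.

The starting point is an idea of Bamberg, Popiel and Praeger~\cite{BPP}. By examining fixed substructures, they bound the number of points fixed by a collineation of a generalised quadrangle. They then exclude primitive actions by finding elements whose centralisers are so large that they must fix more points than this. For linear spaces, the corresponding geometric statement is the following.

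\begin{Thm}\label{fix}
Let $g$ be a non-identity automorphism of a non-trivial finite linear space. Then
\[
\fixP(g)<2r\qquad\text{and}\qquad \fixL(g)\le\big(\sqrt{r+1}+3r/k\big)^2 .
\]
If $g$ is an involution, then also $\fixL(g)\ge(v-1)/k$.
\end{Thm}

\begin{Rem}
The first and last inequalities are standard (see, for example, \cite{CS,CNP,Gill}), and we include their short proofs. Both $r$ and $(v-1)/k$ are close to $\sqrt b$. Hence, if $r/k=b/v$ is at most about $b^{1/4}$, then every involution fixes about $\sqrt b$ lines, and no non-identity element fixes many more.
\end{Rem}

To use Theorem~\ref{fix} we therefore need to control $b/v$, which plays the role that Higman's inequality plays in \cite{BPP}. Here the control comes from the group. Suppose that the socle has Lie type in characteristic $p$. We show that, unless the group is flag-transitive, a Sylow $p$-subgroup of a point stabiliser fixes a line. A theorem of Larsen and Pink~\cite{LP} then bounds the order of the point stabiliser, even though it need not be a maximal subgroup.

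Theorem~\ref{fix} is proved in Section~\ref{s:fix}, and Section~\ref{s:groups} contains the purely group-theoretic results. In Section~\ref{s:stab} we exclude parabolic stabilisers and bound $b/v$. Section~\ref{s:minus} treats, by a single count of involutions, all types whose Weyl group contains $-1$, and Section~\ref{s:rest} treats the other types. We prove Theorem~\ref{main} in Section~\ref{s:proof}, and list some open problems in Section~\ref{s:open}.

\section{Bounding the number of lines fixed by an automorphism}\label{s:fix}

In this section $\cS$ is a non-trivial finite linear space. We use the following known facts.

\begin{La}\label{basic}
\begin{itemize}
\item[(i)] We have $bk=vr$. The incidence matrix of $\cS$ has rank $v$ over $\mathbb C$, so $b\ge v$, and equality holds only for projective planes.
\item[(ii)] A line-transitive group is point-transitive \cite{Block}.
\item[(iii)] If $k$ divides $v$, then a line-transitive group is flag-transitive \cite{CG}.
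\end{itemize}
\end{La}

\begin{proof}[Proof of Theorem~\ref{fix}]
Write $f=\fixP(g)$ and $m=\fixL(g)$. A line containing two fixed points is fixed. If $\alpha$ is a moved point, then the only line through $\alpha$ that can be fixed is the one containing $\alpha^g$. Counting fixed points along the lines through $\alpha$ gives $f\le(r-1)+(k-2)<2r$.

Let $k_1,\dots,k_m$ be the numbers of fixed points on the fixed lines. The same two observations give
\[
\sum_i k_i(k_i-1)=f(f-1)\qquad\text{and}\qquad\sum_i(k-k_i)\le v-f .
\]
By the Cauchy--Schwarz inequality, $\sum k_i\le m+\sum_{k_i\ge1}(k_i-1)\le m+f\sqrt m$. Hence $(k-1)m\le v+f\sqrt m$, and so
\[
\sqrt m\le\sqrt{v/(k-1)}+f/(k-1)\le\sqrt{r+1}+3r/k .
\]
If $g$ is an involution then it fixes the line through $\alpha$ and $\alpha^g$ for every moved point $\alpha$, so $km=v-f+\sum k_i$. If $f\ge2$ then every fixed point lies on a fixed line, so $\sum k_i\ge f$. In all cases $km\ge v-1$.
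\end{proof}

\begin{Cor}\label{fixcor}
Let $g$ be a non-identity automorphism of $\cS$, and let $t$ be an involutory automorphism. Then \textup{(i)} holds, and \textup{(ii)} and \textup{(iii)} hold along any sequence of spaces with $v\to\infty$.
\begin{itemize}
\item[(i)] $b\le r^2\le\frac32b$ and $\fixL(t)^2\ge\frac47b$.
\item[(ii)] If $b/v=O(b^{1/4})$, then $\fixL(g)=O(\sqrt b)$.
\item[(iii)] If $b/v=O(1)$, then $\fixL(t)^2/b\to1$.
\end{itemize}
\end{Cor}

\begin{proof}
The ratio $r^2/b=rk/v$ lies between $1$ and $k/(k-1)$. Also $\fixL(t)^2/b\ge(1-1/v)(1-1/k)$, where $v\ge7$ and $k\ge3$. This proves (i), and (ii) follows because $r/k=b/v$. In (iii) we have $k\to\infty$, so the upper and lower bounds for $\fixL(t)$ are both asymptotic to $\sqrt b$.
\end{proof}

The next lemma collects familiar observations on line-transitive groups (compare \cite{CS,CNP}).

\begin{La}\label{trans}
Let $T$ be a line-transitive automorphism group of $\cS$, with point stabiliser $H$.
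\begin{itemize}
\item[(i)] If a Sylow subgroup $P$ of $H$ fixes no line, then $N_T(P)\le H$ and $P$ is a Sylow subgroup of $T$.
\item[(ii)] The integer $\rho=r/\gcd(r,k)$ divides $b$ and every non-trivial subdegree of $T$ on points. Moreover, $\rho\ge b/v$ and $v\le\rho k^2$.
\item[(iii)] If $T$ is not flag-transitive, then every involution in $T$ fixes a point.
\item[(iv)] If an involution $t\in T$ fixes two points, then every four-group containing $t$ fixes a line.
\end{itemize}
\end{La}

\begin{proof}
(i) The group $P$ fixes only one point, so $N_T(P)$ fixes that point.

(ii) Each line contains the same number $x$ of ordered pairs from an orbital of valency $d$. Thus $bx=vd$, that is, $rx=kd$, and $\rho$ divides $d$. The other assertions follow from $bk=vr$ and $v\le rk$.

(iii) Otherwise the fixed lines of the involution partition $\mathcal P$, and Lemma~\ref{basic}(iii) applies.

(iv) The four-group induces a group of order at most $2$ on the fixed points of $t$, so it stabilises some pair of them.
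\end{proof}

\section{Subgroups and involutions in groups of Lie type}\label{s:groups}

Fix an irreducible root system $\Phi$ of rank $\ell$, with $N$ positive roots, Weyl group $W$ and Coxeter number $h$. We consider an infinite sequence of finite simple groups $T=\bG^F/Z(\bG^F)$. Here $\bG$ is the simply connected algebraic group with root system $\Phi$ over $\overline{\mathbb F}_p$, and $F$ is a Steinberg endomorphism whose eigenvalues on characters have absolute value $q$. Thus $q$ is the usual field size, or its square root for the Suzuki and Ree groups. Recall that $\dim\bG=2N+\ell=(h+1)\ell$. We assume that $q\to\infty$, and allow $p$ to vary. When comparing subgroups of $T$ with subgroups of $\bG$, we replace them by their preimages in $\bG^F$.

The index of the sequence is suppressed. We fix a non-principal ultrafilter, take all limits along it, and make all assertions for almost all terms. The words `bounded' and the symbols $O$ and $\sim$ refer to this sequence. Put
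\[
\delta(x)=\lim\frac{\log x}{\log q},
\]
and write $\delta(X)=\delta(|X|)$ for a set $X$. If $\bX$ is an $F$-stable closed subgroup with boundedly many components, then the order formulae give
\begin{equation}\label{count}
|\bX^F|\sim|(\bX/\bX^\circ)^F|\,q^{\dim\bX},
\end{equation}
and $\delta(|\bX^F|_p)$ is the dimension of a maximal connected unipotent subgroup of $\bX$. In particular, $\delta(g^T)=\dim g^{\bG}$ for $g\in T$. We write $\ell_X$ for the rank of the reductive quotient of $\bX^\circ$, and $N_X$ for its number of positive roots.

Let $K$ be the ultraproduct of the fields $\overline{\mathbb F}_p$. Given subgroups $X\le\bG^F$, take the Zariski closure of their ultraproduct in $\bG(K)$. It is defined by finitely many polynomials, so by \L o\'s's theorem it is an ultraproduct of closed subgroups $\bX\ge X$ with the same dimension and number of components. We call $\bX$ the \emph{envelope} of $X$. (For this way of working with \cite{LP}, see \cite{HW}.) The map $F$ induces a homeomorphism of $\bG(K)$, being a composite of a bijective morphism and a field automorphism. So does any sequence of automorphisms of $T$, extended to $\bG$ as in \cite[Section~2.5]{GLS}. Hence $\bX$ is stable under $F$, and under every automorphism of $T$ that normalises $X$.

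The following description of maximal subgroups is well known, but it is convenient to derive it in this form.

\begin{La}\label{max}
Let $T\le G\le\operatorname{Aut}(T)$, and let $M=T\cap G_1$, where $G_1$ is a maximal subgroup of $G$ not containing $T$. Then $M$ is of one of the following kinds.
\begin{itemize}
\item[(a)] \emph{Parabolic.}
\item[(b)] \emph{Bounded:} $|M|=O(1)$. Here we put $q_0=1$.
\item[(c)] \emph{Subfield:} $(\bG_{\rm ad}^{F_0})'\le M\le\bG_{\rm ad}^{F_0}$ for a Steinberg endomorphism $F_0$ of the adjoint group, whose parameter $q_0$ satisfies $q_0\le q^{1/2}$ and $q_0\to\infty$.
\item[(d)] \emph{Reductive:} $M=\bM^F$, where $\bM$ is an $F$-stable proper closed subgroup with boundedly many components, and $\bM^\circ$ is non-trivial and reductive. If $\ell_M=\ell$, then $\bM=N_\bG(\bM^\circ)$.
\end{itemize}
\end{La}

\begin{proof}
Note that $M$ is maximal among the proper $G_1$-invariant subgroups of $T$. Let $\bM$ be its envelope. If $\bM$ is finite, then (b) holds. If $\bM=\bG$, then \cite[Theorem~0.5]{LP} provides $F_0$ with $(\bG_{\rm ad}^{F_0})'\le M\le\bG_{\rm ad}^{F_0}$. Since $F$ centralises $M\ne T$, it is a proper power of $F_0$ \cite[Section~2.5]{GLS}, and (c) holds. If $\bM$ has a non-trivial unipotent radical, then by the Borel--Tits theorem it lies in a proper parabolic subgroup stable under $F$ and $G_1$, and (a) holds. Otherwise $M=N_T(\bM^\circ)$, which gives (d). If $\ell_M=\ell$, we may replace $\bM$ by $N_\bG(\bM^\circ)$ without changing $\bM^\circ$.
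\end{proof}

\begin{La}\label{pprime}
Let $\bX$ be $F$-stable, with $\bX^\circ$ reductive and of bounded index. Every $p'$-subgroup of $\bX^F$ has a subgroup of bounded index in an $F$-stable maximal torus of $\bX^\circ$. In particular, it has order $O(q^{\ell_X})$.
\end{La}

\begin{proof}
By Jordan's theorem, the group has an Abelian subgroup of bounded index, which we may take in $\bX^\circ$. This normalises an $F$-stable maximal torus of $\bX^\circ$ \cite[II.5.16]{SS}.
\end{proof}

\begin{Pro}\label{order}
Let $X\le\bG^F$, and let $P$ be a Sylow $p$-subgroup of $X$. Then $X$ has a $p'$-subgroup $D$ such that $X$ is a union of boundedly many sets $PDwPx$ with $w,x\in X$. In particular, $|X|=O(|P|^2q^\ell)$.
\end{Pro}

\begin{proof}
By \cite[Theorem~0.2]{LP}, $X$ has normal subgroups $X_2\le X_1$ such that $|X:X_1|$ is bounded, $X_2$ is soluble, and $X_1/X_2$ is a direct product of simple groups of Lie type in characteristic $p$. The number and the ranks of these factors are bounded, because by Lemma~\ref{pprime} the $s$-subgroups of $X$ have bounded sectional rank for $s\in\{2,3,5\}\setminus\{p\}$. Let $P_1=P\cap X_1$, and let $B_1/X_2$ be the normaliser of $P_1X_2/X_2$ in $X_1/X_2$. Then $B_1$ is soluble, so $B_1=P_1D$ for a Hall $p'$-subgroup $D$. By the Bruhat decomposition, $X_1$ is a union of boundedly many sets $B_1wP_1$. This proves the first assertion, and Lemma~\ref{pprime} gives the second.
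\end{proof}

In one situation we need a bound with no constant at all.

\begin{Pro}\label{rigid}
Let $\bM$ be as in Lemma~\ref{max}\textup{(d)}, with $\ell_M=\ell$ and $(\bM/\bM^\circ)^F=1$. If $X\le\bG^F$ has a Sylow $p$-subgroup $P$ contained in $\bM^F$, then $|X|\le|\bM^F|$.
\end{Pro}

\begin{proof}
Suppose that $|X|>|\bM^F|$, and let $\bX$ be the envelope of $X$. Choose a maximal connected unipotent subgroup $\bU$ of $\bM^\circ$ containing $P\cap\bM^\circ$. It is a product of $N_M$ root subgroups of $\bG$, so its ultraproduct is a closed subgroup of $\bG(K)$. By Proposition~\ref{order} and Lemma~\ref{pprime}, $X$ lies in a union of boundedly many sets $\bU x_1\bS x_2\bU x_3$, where $\bS$ is a maximal torus. Therefore
\[
2N_M+\ell\le\delta(X)\le\dim\bX\le2N_M+\ell .
\]
In particular $\delta(|\bX^F:X|)=0$, so $\delta(P)=u+N_X$, where $u$ is the dimension of the unipotent radical of $\bX$. Since $\delta(P)\le N_M$, we obtain
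\[
2N_M+\ell=\dim\bX=2\delta(P)-u+\ell_X\le2N_M-u+\ell .
\]
Hence $u=0$, $\ell_X=\ell$ and $N_X=\delta(P)=N_M$. The envelope of $P\cap\bM^\circ$ lies in $\bU\cap\bX$ and has dimension at least $N_M$. So $\bU$ is also a maximal connected unipotent subgroup of $\bX^\circ$.

Each of $\bM^\circ$ and $\bX^\circ$ contains a maximal torus of $\bG$ that normalises $\bU$, and these tori are conjugate in $N_\bG(\bU)$. After this conjugation, the two reductive groups have the same maximal torus and the same positive roots, so they coincide. Thus $\bX^\circ$ is an $F$-stable conjugate of $\bM^\circ$. By the Lang--Steinberg theorem, the $\bG^F$-classes of such conjugates correspond to the $F$-classes of $\bM/\bM^\circ$. There is only one $F$-class, because $F$ has no non-trivial fixed point on $\bM/\bM^\circ$. Since $X$ normalises $\bX^\circ$, it lies in a conjugate of $\bM^F$, a contradiction.
\end{proof}

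Write $i(X)$ for the number of involutions in a group $X$. Bounds of the following shape are known (see \cite{LLS}), but we need the leading constants.

\begin{Pro}\label{inv}
Let $M\le T$ be as in Lemma~\ref{max}, and let $z=|Z(\bG^F)|$.
\begin{itemize}
\item[(i)] In cases \textup{(b)} and \textup{(c)}, $i(M)=O(q_0^{N+\ell})$. In case \textup{(d)}, $i(M)=O(q^{N_M+\ell_M})$.
\item[(ii)] In case \textup{(d)} with $\ell_M=\ell$, we have $z\,i(M)\le(1+o(1))q^{N_M+\ell}$.
\item[(iii)] If $-1\in W$, then $z\,i(T)\ge(1-o(1))q^{N+\ell}$.
\end{itemize}
\end{Pro}

\begin{proof}
In case (d) we count the elements $y\in\bM^F$ with $y^2\in Z(\bG)$. Let $\bS\bU$ be an $F$-stable Borel subgroup of $\bM^\circ$, with $F$-stable maximal torus $\bS$ and unipotent radical $\bU$. Put $S=\bS^F$, $U=\bU^F$ and $Y=N_\bM(\bS)^F$. The Bruhat decomposition and a Frattini argument show that $\bM^F$ is the disjoint union of the sets $UnU$ for $n\in Y$.

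If $y\in UnU$ and $y^2\in Z(\bG)$, then $y^{-1}$ lies in both $Un^{-1}U$ and $Uy^{-2}nU$, so $n^2=y^2$. The set $UnU$ is the union of $|U:U\cap U^n|$ conjugates of $nU$ under $U$. If $u\in U$ and $(nu)^2=n^2$, then $u^n=u^{-1}$, so $u\in U\cap U^n$. Hence $UnU$ contains at most $|U|=q^{N_M}$ of our elements, and contains none unless $n^2\in Z(\bG)$. Since $|Y|=O(q^{\ell_M})$, this proves (i) in case (d). The same argument in $\bG_{\rm ad}^{F_0}$ deals with (c), and (b) is trivial.

Now let $\ell_M=\ell$. If $n^2$ and $(ns)^2$ are central, with $s\in S$, then $s^ns\in Z(\bG)$. Unless $n$ inverts $\bS$, this condition defines a subgroup of $\bS$ of smaller dimension with boundedly many components, so it has $O(q^{\ell-1})$ solutions in $S$. At most one coset of $S$ inverts $\bS$, because $\bS$ is self-centralising in $\bG$. This proves (ii).

For (iii), take $\bM=\bG$ and let $n\in Y$ represent $-1$. All elements of $n\bS$ have the same square. This square is therefore fixed by $W$, and so is central because $\bG$ is simply connected. The $|S||U|$ elements $(ns)^u$, with $s\in S$ and $u\in U$, are distinct because $U\cap U^n=1$.
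\end{proof}

\section{Point and line stabilisers}\label{s:stab}

In this and the next two sections we show that the following situation cannot occur.

\begin{Hyp}\label{hyp}
The groups $T$ form a sequence as in Section~\ref{s:groups}. For each term, an almost simple group $G$ with socle $T$ acts primitively on the lines of a non-trivial linear space $\cS$. The space $\cS$ is not a projective plane, and $G$ is not flag-transitive.
\end{Hyp}

Under this hypothesis, $T$ is transitive on lines, hence on points, but not on flags. Let $H$ and $M$ be the stabilisers in $T$ of a point and a line, respectively. Then Lemma~\ref{max} applies to $M$, and
\begin{equation}\label{formula}
\frac{|H|}{|M|}=\frac bv>1,\qquad \fixL(g)=b\,\frac{|g^T\cap M|}{|g^T|}\quad(g\in T).
\end{equation}
By Theorem~\ref{fix}, every conjugacy class of involutions of $T$ meets $M$.

\begin{Pro}\label{nopar}
If Hypothesis~\ref{hyp} holds, then $M$ is not parabolic.
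\end{Pro}

\begin{proof}
Suppose that $M$ contains a Borel subgroup $B$, with Sylow $p$-subgroup $U$. By Lemma~\ref{basic}(i), the permutation module $\mathbb C\mathcal P$ embeds in $\mathbb C\mathcal L$, and hence in $\mathbb C[T/B]$. For large $q$, every non-trivial irreducible constituent of $\mathbb C[T/B]$ has degree divisible by $p$ \cite[Chapter~13]{Carter}. So $v\equiv1\pmod p$, and $U$ fixes a point. By the Bruhat decomposition, $U$ and $B$ fix the same vectors of $\mathbb C[T/B]$. Hence $B$ fixes this point, and $H$ is parabolic.

The integer $\rho>1$ of Lemma~\ref{trans}(ii) divides $b$, so it is coprime to $p$. Thus no non-trivial subdegree on points is a power of $p$, and so $H$ is not conjugate to its opposite. This forces $T$ to be untwisted of type $\A_{n-1}$, $\D_n$ with $n$ odd, or $\E_6$. Since $G$ preserves the class of $H$, it induces no symmetry of the Dynkin diagram, and so $M$ is a maximal parabolic subgroup. The multiplicity of the reflection character in the permutation character on the cosets of a parabolic subgroup is the corank of that subgroup \cite{CIK}. Therefore $H$ is also maximal.

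Now $r$ is a sum of boundedly many indices $|H:H\cap M^w|$, so $\delta(r)$ is an integer. By Corollary~\ref{fixcor}(i), \emph{$\delta(b)$ is even}. Also, if $g\ne1$ then $\fixP(g)<2r<2v/(k-1)$. Combining this with $v\le\rho k^2$ gives
\begin{equation}\label{par}
\delta(v)\le\delta(\rho)+2\delta(v/\fixP(g)).
\end{equation}

In type $\E_6$, the possible values of $\delta(b)$ are $16$, $21$, $25$ and $29$. So $b$ is the smallest parabolic index, contradicting $b>v$.

In type $\D_n$ with $n\ge5$, the points form one family of maximal totally singular subspaces, and $\delta(v)=n(n-1)/2$. The number of points meeting a given one in a $1$-space is a power of $q$ times $(q^n-1)/(q-1)$, so $\delta(\rho)\le n-1$. A long root element $g$ fixes all points containing a suitable singular vector, so $\delta(v/\fixP(g))\le n-2$. Then \eqref{par} gives $n=5$. Here $\delta(b)\in\{8,10,13,15\}$, so $\delta(b)=10$ and $b=v$, a contradiction.

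In type $\A_{n-1}$, we may take the points to be the $j$-spaces, where $j<n/2$. We have $j\ge2$, since a $2$-transitive group is flag-transitive. One subdegree is $q(q^j-1)(q^{n-j}-1)/(q-1)^2$, so $\delta(\rho)\le n-2$. A transvection fixes all $j$-spaces in its axis, so \eqref{par} gives $j(n-j)\le n-2+2j$. Thus $j=2$ and $n\in\{5,6\}$. Since $b>v$, we must have $n=6$ and $\delta(b)=9$, which is odd.
\end{proof}

\begin{Pro}\label{sylow}
If Hypothesis~\ref{hyp} holds, then a Sylow $p$-subgroup of $H$ fixes a line.
\end{Pro}

\begin{proof}
Otherwise $H$ contains a Borel subgroup $B$, by Lemma~\ref{trans}(i). Since $T$ is not $2$-transitive on points, its $BN$-pair has rank at least $2$. Choose a representative $n\notin H$ of a simple reflection of this $BN$-pair. Then $B\cap B^n$ fixes two points, so we may assume that it lies in $M$. It contains a maximal torus of $T$ and a $p$-subgroup of order $q^{N-e}$. Here $e$ is the number of positive roots spanned by the orbit of $F$ on simple roots that corresponds to $n$.

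By Proposition~\ref{nopar} and Lemma~\ref{pprime}, the presence of this torus forces $M$ to be reductive with $\ell_M=\ell$. Then $N-N_M\le e$, so the root system $\Psi$ of $\bM^\circ$ omits at most $2e$ roots of $\Phi$. The span of $\Phi\setminus\Psi$ is invariant under all reflections in $W$, so it has dimension $\ell$. Hence $\ell\le e$. When the $BN$-pair has rank at least $2$, this happens only in type ${}^2\mathrm F_4$, with $e=4$. But a proper subsystem of $\mathrm F_4$ omits at least $16$ roots.
\end{proof}

When $M$ is reductive, put $c=|(\bM/\bM^\circ)^F|$. By \eqref{count},
\begin{equation}\label{b}
b\sim q^{\dim\bG-\dim\bM}/c .
\end{equation}

\begin{Cor}\label{ratio}
If Hypothesis~\ref{hyp} holds, then $b/v=O(b^{1/(h+1)})$. If $M$ is reductive with $\ell_M=\ell$, then $b/v=O(1)$ and $c\ge2$.
\end{Cor}

\begin{proof}
By Propositions~\ref{sylow} and~\ref{order}, $b/v=O(|M|_p^2q^\ell/|M|)$. If $M$ is bounded or a subfield subgroup, then this is $O((q/q_0)^\ell)$, while $b$ has order of magnitude $(q/q_0)^{(h+1)\ell}$.

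If $M$ is reductive, we obtain $b/v=O(q^{\ell-\ell_M})$. Each simple factor of $\bM^\circ$ has Coxeter number $h'\le h$. Indeed, for a large field $\mathbb F_Q$ over which the factor and $\bG$ are split, a primitive prime divisor of $Q^{h'}-1$ divides $|\bG(\mathbb F_Q)|$. Hence $\dim\bM\le(h+1)\ell_M$, so $\dim\bG-\dim\bM\ge(h+1)(\ell-\ell_M)$, as required. Finally, if $\ell_M=\ell$ and $c=1$, then $|H|\le|M|$ by Propositions~\ref{sylow} and~\ref{rigid}, contradicting \eqref{formula}.
\end{proof}

\section{Socles whose Weyl group contains $-1$}\label{s:minus}

\begin{Pro}\label{minus}
If Hypothesis~\ref{hyp} holds, then $-1\notin W$.
\end{Pro}

\begin{proof}
Suppose that $-1\in W$. The average of $\fixL(t)$ over the involutions $t\in T$ is $b\,i(M)/i(T)$. So Corollary~\ref{fixcor}(i) gives
\[
b\,\big(i(M)/i(T)\big)^2\ge4/7 .
\]
We estimate the left-hand side using Proposition~\ref{inv} and \eqref{b}. It is $O((q_0/q)^\ell)$ if $M$ is bounded or a subfield subgroup, and $O(q^{\ell_M-\ell})$ if $M$ is reductive. Hence $M$ is reductive with $\ell_M=\ell$. The left-hand side is then at most $(1+o(1))/c$. But $c\ge2$ by Corollary~\ref{ratio}, and $1/2<4/7$.
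\end{proof}

\section{Socles of type $\A$, $\D$ or $\E_6$}\label{s:rest}

Hypothesis~\ref{hyp} is in force throughout this section. By Proposition~\ref{minus}, $\Phi$ is $\A_{n-1}$ with $n\ge3$, $\D_n$ with $n\ge5$ odd, or $\E_6$. The sign $\varepsilon=\pm1$ distinguishes the untwisted and twisted groups. Since $h\ge3$, Corollaries~\ref{ratio} and~\ref{fixcor}(ii) show that every non-identity element of $T$ fixes $O(\sqrt b)$ lines. By \eqref{formula},
\begin{equation}\label{key}
\dim\bG-\delta(M)\le2\big(\dim g^\bG-\delta(g^M)\big)\qquad\text{for all }g\in M\setminus\{1\}.
\end{equation}
As in \cite{BPP}, we contradict this bound using elements with large centralisers. The cases that survive are handled by the exact asymptotics of Corollary~\ref{fixcor}(iii).

\begin{La}\label{red}
The subgroup $M$ is reductive.
\end{La}

\begin{proof}
Otherwise $M$ is bounded or a subfield subgroup. Put $\theta=\delta(q_0)\le\frac12$, so that $\delta(b)=(1-\theta)\dim\bG$. For an involution $t\in T$ we have $\delta(t^T\cap M)=\theta\dim t^\bG$, so $\delta(\fixL(t))=(1-\theta)(\dim\bG-\dim t^\bG)$. This equals $\delta(b)/2$ by Corollary~\ref{fixcor}, and therefore $\dim\bG=2\dim t^\bG$. Conjugacy classes have even dimension, so $4$ divides $\dim\bG$. Thus $\Phi=\A_{n-1}$ with $n$ odd. Then some involution has $\dim t^\bG=2(n-1)$, which gives $n=3$.

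Hence $T=\PSL_3^\varepsilon(q)$. In the subfield case, $\PSL_3^\eta(q_0)\le M\le\PGL_3^\eta(q_0)$ for some $\eta=\pm1$. Let $L$ be the image in $T$ of the natural subgroup $\GL_2^\varepsilon(q)$ of $\SL_3^\varepsilon(q)$. Then $|T:L|=q^2(q^2+\varepsilon q+1)$, and $Y=Z(L)$ is a cyclic group of homologies, of order $(q-\varepsilon)/\gcd(3,q-\varepsilon)$. The group $L$ contains a root subgroup of order $q$, and $M$ does not. So $L$ fixes no point, by Proposition~\ref{sylow}. Consequently, \emph{a subgroup of $Y$ that fixes a point fixes at least two points, and so is conjugate into $M$}. Such a subgroup has bounded order if $M$ is bounded, and has order dividing $q_0-\eta$ in the subfield case. In particular, $Y$ fixes no point.

Let $s$ be any prime with $|H|_s>|M|_s$; there is one by \eqref{formula}. Then $s\ne p$ by Proposition~\ref{sylow}, and by Lemma~\ref{trans}(i), $H$ contains $N_T(S)$ for a Sylow $s$-subgroup $S$ of $T$. If $s$ does not divide $|T:L|$, then $N_T(S)$ contains a conjugate of $Y$, which is impossible. So $s$ divides $q^2+\varepsilon q+1$. If $s\ne3$, then $N_T(S)$ is the normaliser of a Singer torus, which is a maximal subgroup of odd order \cite{BHR}. This contradicts Lemma~\ref{trans}(iii). Hence $s=3$ is the only such prime, and $(q-\varepsilon)_3=3^a$ with $a\ge1$.

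Now $|H|_3=|T|_3=3^{2a}$, so the Sylow $3$-subgroup of $Y$ fixes a point. Thus $M$ contains a group of homologies of order $3^{a-1}$. If $M$ is bounded, then so is $a$. In the subfield case $3^{a-1}$ divides $q_0-\eta$, so $|M|_3\ge3^{2a-3}$. In both cases $b/v\le3^{2a}/|M|_3$ is bounded. The involutions of $T$ are conjugate, with $i(T)\sim q^4$, and $|T|\sim q^8/3$. So Corollary~\ref{fixcor}(iii) and \eqref{formula} give
\[
i(M)^2/|M|\to3 .
\]
If $M$ is bounded then $i(M)^2=3|M|$, which is impossible because $|M|$ is even and hence $i(M)$ is odd. In the subfield case the limit is $|\PGL_3^\eta(q_0):M|$, so $3$ divides $q_0-\eta$ and $M=\PSL_3^\eta(q_0)$. The order of a homology in $M$ then divides $(q_0-\eta)/3$. Hence $3^a$ divides $q_0-\eta$, and $|M|_3\ge3^{2a}=|H|_3$, a contradiction.
\end{proof}

By a \emph{root $\SL_2$} we mean an $F$-stable subgroup of $\bG$ generated by two opposite root subgroups.

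\begin{La}\label{root}
If $\bM^\circ$ contains a root $\SL_2$, then $\ell_M=\ell$ and $\Phi$ is $\A_2$ or $\A_3$.
\end{La}

\begin{proof}
Write the subgroup as $\langle\bU_\alpha,\bU_{-\alpha}\rangle$ with $\bU_{\pm\alpha}$ both $F$-stable, and take $1\ne u\in\bU_\alpha^F$. Let $g_j$ and $m_j$ be the dimensions of the weight $j$ spaces of the coroot $\alpha^\vee$ on the Lie algebras of $\bG$ and $\bM$. Then $g_j=g_{-j}$, $m_j=m_{-j}$ and $g_2=m_2=1$, and there are no weights greater than $2$. In both $\bG$ and $\bM^\circ$, the centraliser of $u$ has codimension $1$ in the parabolic subgroup defined by $\alpha^\vee$. Thus $\dim u^\bG=g_1+2$ and $\delta(u^M)=m_1+2$. Since
\[
\dim\bG-\dim\bM=2(g_1-m_1)+(g_0-m_0),
\]
\eqref{key} gives $m_0=g_0$. So $\bM^\circ$ contains the Levi subgroup $C_\bG(\alpha^\vee)$, whose root system is $\alpha^\perp$, and $\ell_M=\ell$.

Suppose that $\Phi$ is not $\A_2$ or $\A_3$. Then this Levi subgroup has an $F$-stable factor of type $\A_{n-3}$, $\D_{n-2}$ or $\A_5$, respectively. This factor contains a second root $\SL_2$, with root $\beta$ say, to which the same argument applies. But $\alpha^\perp\cup\beta^\perp$ generates $\Phi$, so $\bM=\bG$, a contradiction.
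\end{proof}

For classical groups we now use Aschbacher's theorem, as presented in \cite{KL,BHR}. We call $M$ \emph{non-geometric} if it lies in the class of almost simple irreducible subgroups. Since $M$ is reductive, it then has Lie type in characteristic $p$. If the natural module has dimension $d$, then Liebeck's bound \cite{Lie} gives $\delta(M)\le3d$, or $\delta(M)\le6d$ for unitary groups.

\begin{La}\label{DE}
The root system $\Phi$ is not $\E_6$ or $\D_n$.
\end{La}

\begin{proof}
Suppose that $\Phi=\E_6$. Then $T$ has an involution $t$ with $\dim t^\bG\le32$: take centraliser type $\D_5\mathrm T_1$ if $p$ is odd, and a root element if $p=2$. We may assume that $t\in M$, so \eqref{key} gives $\dim\bM\ge14+2\delta(t^M)$. By \cite{LSS,LS}, the possibilities for $\bM^\circ$ of dimension at least $14$ are
\[
\A_1\A_5,\quad\D_5\mathrm T_1,\quad\D_4\mathrm T_2,\quad\A_2^3,\quad\mathrm F_4,\quad\mathrm C_4,\quad\A_2\mathrm G_2,\quad\mathrm G_2 .
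\]
Lemma~\ref{root} excludes all of them except $\mathrm G_2$, and $\A_2^3$ with $F$ permuting the factors cyclically. These are maximal connected subgroups of dimensions $14$ and $24$, and $t$ centralises neither. So $\delta(t^M)\ge6$ or $\delta(t^M)\ge12$, respectively, a contradiction.

Suppose that $\Phi=\D_n$. Take $t\in M$ to have a $2$-dimensional $(-1)$-eigenspace if $p$ is odd, and to be a root element if $p=2$. Then $\dim t^\bG\le4n-4$, so
\begin{equation}\label{Dn}
\dim\bM\ge2n^2-9n+8+2\delta(t^M).
\end{equation}
The non-parabolic subspace stabilisers and the subgroups of type $\GL_n^\pm(q)$ contain a root $\SL_2$, so they are excluded. As $n$ is odd, the other reductive geometric subgroups have type $\OO_m(q)^e$ or $\OO_m(q^e)$ with $me=2n$ and $e\ge2$, or are tensor products of two orthogonal groups. All of these have dimension at most $n(n-1)$. Non-geometric subgroups have dimension at most $6n$. For $n\ge7$, both bounds contradict \eqref{Dn}.

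For $n=5$, \eqref{Dn} reads $\dim\bM\ge13+2\delta(t^M)$. The non-geometric subgroups have dimension at most $10$ \cite{BHR}, so only the types $\OO_5(q)^2$ and $\OO_5(q^2)$ remain. The first contains a root $\SL_2$. The second has dimension $20$ and is irreducible, so $t$ does not centralise $\Omega_5(q^2)$. Hence $\delta(t^M)\ge8$, a contradiction.
\end{proof}

\begin{Pro}\label{final}
Hypothesis~\ref{hyp} cannot hold.
\end{Pro}

\begin{proof}
By Lemmas~\ref{red} and~\ref{DE}, $T=\PSL_n^\varepsilon(q)$ with $n\ge3$, and $M$ is reductive. Lemma~\ref{root} excludes type $\Sp_n(q)$. If $M$ has type $\SO_n(q)$, with $q$ odd, take $g\in M$ to be $-1$ on a non-degenerate $2$-space and $1$ on its orthogonal complement. Then \eqref{key} becomes $(n^2+n-2)/2\le4(n-2)$, which is false for every $n$.

Suppose that $n\le4$. By \cite{BHR}, the remaining subgroups have $\ell_M=\ell$. They are the subgroups of type $\GL_{n-1}^\varepsilon(q)$, with $c=1$; those of type $\GL_2^\varepsilon(q)\wr\mathrm{Sym}_2$ or $\GL_2(q^2)$, with $c=2$; and torus normalisers, with $c\in\{3,6,24\}$. By Corollary~\ref{ratio}, $c\ne1$ and $b/v$ is bounded. So Corollary~\ref{fixcor}(iii) and \eqref{b} give $\fixL(t)\sim q^{N-N_M}/\sqrt c$ for each involution $t$. On the other hand, $\fixL(t)$ is the sum of the indices $|C_T(t_j):C_M(t_j)|$, where the $t_j$ represent the boundedly many $M$-classes in $t^T\cap M$. By \eqref{count}, it is asymptotic to a rational multiple of an integral power of $q$. Hence $\sqrt c$ is rational, which is false for $c\in\{2,3,6,24\}$.

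Now let $n\ge5$. Lemma~\ref{root} excludes the reducible subgroups, and those of type $\GL_m^\varepsilon(q)\wr\mathrm{Sym}_e$ with $m\ge2$. If $m=1$, take a non-scalar diagonal element $g$ with an eigenspace of dimension $n-1$. Then \eqref{key} gives $n(n-1)\le4(n-1)$, which is false.

Suppose that $M$ is non-geometric. Some involution $t\in M$ has $\dim t^\bG\le4(n-2)$, so
\[
\dim\bM\ge(n-3)(n-5)+2\delta(t^M).
\]
This exceeds $6n$ if $n\ge13$. For $n\le12$, the tables in \cite{BHR} leave three possibilities: $n=10$ with $\dim\bM\le24$; $n=9$ with $\dim\bM=16$; and $n=6$ with $\bM^\circ$ of type $\A_2$, where $\delta(t^M)\ge4$. Each violates the inequality.

It remains to treat the field extension subgroups, including type $\GL_{n/2}(q^2)$ in the unitary case, and the stabilisers of tensor decompositions. We work in $\SL_n^\varepsilon(q)$. For odd $p$, let $E$ be the diagonal four-group in a natural subgroup $\SL_3^\varepsilon(q)$. We claim that \emph{$M$ contains a transvection or a conjugate of $E$}. If $p=2$, then transvections are involutions, so they fix lines. If $p$ is odd, then an involution $t\in E$ fixes a point by Lemma~\ref{trans}(iii). If it fixes two points, then $E$ fixes a line by Lemma~\ref{trans}(iv). If it fixes only one, then $C_T(t)$ fixes that point. Since $C_T(t)$ contains transvections, so does $M$, by Proposition~\ref{sylow}. This proves the claim.

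Let $\nu(X)$ be the codimension of the fixed space of an element or subgroup $X$ on the natural module. A transvection has $\nu=1$, each involution in $E$ has $\nu=2$, and $\nu(E)=3$. In a field extension subgroup of prime degree $e$, an element with $\nu\le2<n/2$ is linear over the extension field. So those of the above values of $\nu$ that occur in $M$ are divisible by $e$. In the stabiliser of $V_1\otimes V_2$, where $2\le\dim V_1<\dim V_2$, an element with $\nu\le2$ has the form $1\otimes g$. So these values are divisible by $\dim V_1$. Finally, in a tensor-induced subgroup the factors have dimension at least $3$, and every non-identity element has $\nu\ge3$. Each case contradicts the claim.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:proof}

Let $G$ be a line-primitive automorphism group of a non-trivial finite linear space $\cS$. If $\cS$ is a projective plane, apply \cite[Theorem~B]{Kantor} to the dual plane. It states that either $\cS=\mathrm{PG}(2,q)$ and $G\ge\PSL_3(q)$, or $v$ is prime and $G$ is regular or a Frobenius group. Both possibilities are in Table~\ref{tab}.

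Assume that $\cS$ is not a projective plane. Every non-trivial normal subgroup of $G$ is transitive on lines, and hence on points. A line-transitive group with this property is affine or almost simple \cite{CP}. In the affine case the socle has order $v<b$, so it cannot be transitive on lines. Thus $G$ is almost simple, with socle $T$ say, and $v\le|T|$.

We claim that $G$ is flag-transitive if $v$ is large enough. Otherwise there is a sequence of counterexamples with $|T|\to\infty$. An alternating socle forces $\cS=\mathrm{PG}(3,2)$ \cite{CNP}. A line-transitive group whose socle is a classical group of sufficiently large dimension is flag-transitive \cite{CGZ}. So all but finitely many of the groups $T$ have Lie type and bounded rank. Some subsequence then satisfies Hypothesis~\ref{hyp}, contradicting Proposition~\ref{final}.

By \cite{BDDKLS,Saxl}, a non-trivial linear space with $v>28$ and a flag-transitive almost simple group is either in one of the first three rows of Table~\ref{tab}, or is a Witt--Bose--Shrikhande space with $T=\PSL_2(2^a)$. In the last case, a line stabiliser in $T$ is a Sylow $2$-subgroup. This is properly contained in its normaliser in $T$, so $G$ is not line-primitive. This proves Theorem~\ref{main}.

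All of the groups in Table~\ref{tab} are point-primitive, being $2$-transitive or of prime degree. If instead every line has two points, then a line-transitive group is $2$-homogeneous, and so is primitive. Corollary~\ref{DD} follows. \qed

\section{Discussion and open problems}\label{s:open}

What remains of the Delandtsheer--Doyen conjecture concerns groups of bounded rank over bounded fields. Our argument does not say how large these fields can be, because it uses the Larsen--Pink theorems and an ultraproduct. The count in Proposition~\ref{inv} can be made explicit for every $q$, so the main task is to find explicit forms of Propositions~\ref{order} and~\ref{rigid}.

\begin{Prob}
Find an explicit value of $v_0$, and decide whether Corollary~\ref{DD} holds with no condition on the number of points.
\end{Prob}

It is also natural to ask whether primitivity on lines can be weakened to transitivity. Apart from the reduction to almost simple groups, we used it to ensure that $T$ is line-transitive and that Lemma~\ref{max} applies. Without it, $M$ may be a small subgroup of a parabolic subgroup, and Corollary~\ref{ratio} no longer follows. Moreover, if $T$ has several orbits on lines then the constants in Section~\ref{s:minus} no longer conflict. This second difficulty already arises for $\PSL_3(q)$ in \cite{Gill}.

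\begin{Prob}
Is every line-transitive almost simple group of a sufficiently large non-trivial linear space flag-transitive?
\end{Prob}

\end{document}
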